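\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\b}[1]{\boldsymbol{#1}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
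\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\T}[1]{\,{}^t\!{#1}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Special $L$-values via a symmetric kernel]{Special $L$-values of
Siegel-Jacobi modular forms via a symmetric kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

We give a short proof of the algebraicity theorem of Bouganis and Marzec for
the standard $L$-function of a Siegel-Jacobi cusp form. It rests on the
symmetry of the pullback of one Siegel Eisenstein series of integral weight,
and uses neither a holomorphic nor a cuspidal projection. Both versions of the
theorem follow at once, without Property A and for a wider range of weights and
special points.

\section{Introduction}

Let $f$ be a cuspidal Siegel-Jacobi eigenform over a totally real field $F$, of
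degree $n$ and weight $k$, whose index $S$ is a matrix of size $l$. Its standard
$L$-function goes back to unpublished work of Shintani. Murase \cite{Mu89,Mu91}
and Arakawa \cite{Ar94} studied it in level one by the doubling method, and
Bouganis and Marzec \cite{BM1} treated general levels, twists and base fields.
In \cite{BM2} the latter authors proved that if $f$ has algebraic Fourier
coefficients, then
\[
\frac{\b{\Lambda}(\sigma/2,f,\chi)}{\pi^{e_\sigma}\ip{f}{f}}\in\Qb
\]
for certain integers $\sigma$, where $\b{\Lambda}$ is a normalized twisted
standard $L$-function and $e_\sigma$ is explicit.

Their result has two versions. Theorem 4.6 of \cite{BM2} assumes $k>2n+l+1$ and
Property A, the cuspidality of certain theta components. Theorem 7.1 drops
Property A, but needs $F=\Q$ and $k>6n+2l+1$. In both, the main work is to
project nearly holomorphic forms to cusp forms without losing algebraicity. The
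first proof does this through the theta decomposition and Shimura's holomorphic
and cuspidal projections. The second uses Poincar\'e series, growth estimates
and CM points. Each then needs a separate theorem on the ratios
$\ip{f}{g}/\ip{f}{f}$, obtained from an auxiliary non-vanishing $L$-value.

Theorem \ref{main} below contains both versions, and its proof replaces all
these steps by the following observation. Let $f^c$ be the form with the
conjugate Fourier coefficients. The doubling method gives a kernel $K(z_1,z_2)$
of finite rank and with algebraic Fourier coefficients such that
\[
\ip{K(z,\cdot)}{f}=\xi f^c(z),\qquad \ip{K(z,\cdot)}{f^c}=\xi f(z),
\]
where $\xi$ is essentially the special value. Suppose $\xi\neq0$. By the first
identity, each Fourier coefficient $K_j(z_2)$ of $K$ with respect to $z_1$
satisfies $\ip{K_j}{f}\in\xi\Qb$. Since $K$ is \emph{symmetric} up to sign, the
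second identity makes $f$ itself a linear combination of the $K_j$, and the
coefficients can be taken in $\Qb$. Hence $\ip{f}{f}\in\xi\Qb$. It does not
matter whether the $K_j$ are holomorphic or cuspidal.

A second saving comes from constructing $K$ from a Siegel Eisenstein series of
degree $2n+l$, so that Jacobi Eisenstein series and half-integral weights do not
appear. The one deep input is Shimura's theorem on Siegel Eisenstein series
(Theorem \ref{shimura}), on which \cite{BM2} also depends. We prove the doubling
identity that we need instead of quoting it from \cite{BM1}, and this accounts
for most of the length of the paper.

Several ideas are taken from earlier work. The doubling method is due to Garrett
\cite{Ga84}, B\"ocherer \cite{B83}, and Piatetski-Shapiro and Rallis \cite{PSR}.
Doubling the Jacobi group inside $\Sp_{2n+l}$ is Murase's idea \cite{Mu89}, and
Theorem \ref{doubling} is a form of his basic identity, with the level handled by
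sections of small support as in \cite{Sh97}. Pairing $f$ with Fourier
coefficients of a pullback, and finding eigenforms in the span of such
coefficients, are both familiar from \cite{B83,Ga84}. We do not know of an
earlier place where the two are combined to avoid projection. For Siegel modular
forms the same obstacle has been met by projecting \cite{Sh00} or by proving
that the pullback is cuspidal \cite{PSS}; see \cite{HK} for recent results in
that setting.

\smallskip
\noindent\textbf{Remark:} Results of \cite{BM2} are numbered as in the arXiv
version of May 2020. We refer to them only to compare statements.

\section{Preliminaries}

Let $F$ have degree $d$, ring of integers $\f{o}$, different $\f{d}$ and adele
ring $\A$. We write $\a$ and $\h$ for the sets of real and finite places, and
$\e=\prod_v\e_v$ for the character of $\A/F$ with $\e_v(x)=e(x):=e^{2\pi ix}$
for $v\in\a$; we put $\e_\a(x)=\prod_{v\in\a}e(x_v)$ for $x\in\C^\a$. The
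notation $x\sim y$ means $x\in\Qb^\times y$. We set $S[x]=\T{x}Sx$ and
$\Gamma_m(s)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(s-j/2)$.

The group $\Sp_m$ of matrices $g=\sm{a_g&b_g\\c_g&d_g}$ acts on row vectors
$(p;q)$ and on the Siegel upper half space $\HH_m$. Put
$\mm(a)=\diag[a,\T{a}^{-1}]$ and $\nn(b)=\sm{1&b\\0&1}$. We regard the Jacobi
group $\b{G}=H\rtimes\Sp_n$ as the subgroup of $\Sp_{n+l}$ that fixes pointwise
the span $X$ of the last $l$ basis vectors. The Heisenberg group $H$ consists of
the elements
\[
(\lambda,\mu,\kappa)=\nn\sm{0&\T{\mu}\\ \mu&\kappa}\,\mm\sm{1_n&0\\ \lambda&1_l},
\qquad \lambda,\mu\in M_{l,n},\ \kappa\in\Sym_l,
\]
and we abbreviate the central element $(0,0,\kappa)$ to $\kappa$.

Fix a weight $k\in\Z^\a$, a fractional ideal $\f{b}$, an integral ideal $\f{c}$,
and a totally positive definite $S\in\Sym_l(F)$ with
$\tr(S\kappa)\in\f{d}^{-1}$ for all $\kappa\in\Sym_l(\f{b}^{-1})$. For a function
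$f$ on $\H=(\HH_n\times M_{l,n}(\C))^\a$ put
\[
\tilde f\sm{\tau&\T{w}\\w&\tau'}=f(\tau,w)\,\e_\a(\tr S\tau').
\]
The usual action of weight $k$ and index $S$ is given by
$\widetilde{f|\b{g}}=\tilde f|_k\b{g}$. For $z=(\tau,w)\in\H$ write $\tau=x+iy$
and $w=\lambda\tau+\mu$ with $x,y,\lambda,\mu$ real, and put
\begin{gather*}
\eta(z)=\lambda y\T{\lambda},\qquad
\Delta(z)=\prod_{v\in\a}\det(y_v)^{k_v}e^{-4\pi\tr S_v\eta(z_v)},\\
dz=\det(y)^{-n-1}dx\,dy\,d\lambda\,d\mu,\qquad z_0=(i1_n,0).
\end{gather*}
The action of $\b{G}(F_\a)$ on $\HH_{n+l}^\a$ preserves $\Im\tau'-\eta(z)$. The
Petersson product $\ip{g}{f}$ is the mean value of $g\bar f\Delta$, with respect
to $dz$, on the quotient of $\H$ by any congruence subgroup fixing $f$ and $g$.

For $v\in\h$ let $D_v\subset\Sp_m(F_v)$ consist of the $g$ whose blocks
$a_g,b_g,c_g,d_g$ have entries in $\f{o}_v,\f{b}_v^{-1},\f{b}_v,\f{o}_v$
respectively, and put $\b{D}_v=\b{G}(F_v)\cap D_v$. Let $\b{\Gamma}$ be the group
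of those $(\lambda,\mu,\kappa)g\in\b{G}(F)$ which lie in every $\b{D}_v$ and for
which $a_g-1,b_g,c_g$ have entries in $\f{c},\f{b}^{-1}\f{c},\f{bc}$. The space
$S^n_{k,S}(\b{\Gamma})$ of cusp forms consists of the holomorphic
$\b{\Gamma}$-invariant $f$ such that only totally positive definite matrices
occur in the Fourier expansion of $\tilde f|_kg$, for each $g\in\Sp_n(F)$. Those
with algebraic coefficients form $S^n_{k,S}(\b{\Gamma},\Qb)$.

By strong approximation a cusp form $f$ lifts to a rapidly decreasing function
$\ff$ on $[\b{G}]=\b{G}(F)\backslash\b{G}(\A)$, with $\ff(\b{x})=(f|\b{x})(z_0)$
for $\b{x}\in\b{G}(F_\a)$ and with central character
$\Psi(\kappa)=\e(\tr S\kappa)$. We give each $\b{D}_v$ volume one. At a real
place we use $dz\,d\kappa$ times the probability measure on $\mathrm{U}(n)$.
Siegel's volume formula and the relation $\zeta_F(2j)\sim\pi^{2jd}$ give
\begin{equation}\label{volume}
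\int_{[\b{G}]}\mathbf{g}\,\bar\ff=C\pi^{dn(n+1)/2}\ip{g}{f}
\end{equation}
with a constant $C\in\Qb^\times$. Let $\b{x}\mapsto\b{x}^*$ be conjugation by
$\diag[1_{n+l},-1_{n+l}]$. The form $f^c(z)=\overline{f(-\bar z)}$ then lifts to
$\overline{\ff(\b{x}^*)}$.

Cuspidality enters in the following way.

\begin{lem}\label{cusp}
Let $0\neq u\in X^\perp\subset F^{2n+2l}$, and let $t_u(b)\in\b{G}$ be the
one-parameter group of symplectic transvections along $u$. If $f$ is a cusp form,
then $\int_{F\backslash\A}\ff(t_u(b)\b{y})\,db=0$ for all $\b{y}\in\b{G}(\A)$.
\end{lem}

\begin{proof}
After conjugation by $\Sp_n(F)$ we have $u=(0;q)$ and $t_u(b)=\nn(b\T{q}q)$. The
function $B\mapsto\ff(\nn(B)\b{y})$ is a series in the characters $\e(\tr TB)$
with $T$ totally positive definite, and for these $qT\T{q}\neq0$.
\end{proof}

\section{The standard $L$-function and a doubling identity}

\subsection{The $L$-function}\label{Lfunction}

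For an integral ideal $\f{a}$ prime to $\f{c}$, the Hecke operator $T(\f{a})$ is
right convolution with the characteristic function of the union of the double
cosets $\prod_{v\nmid\f{c}}\b{D}_v\mm(r_v)\b{D}_v$, where $r_v\in M_n(\f{o}_v)$
is diagonal and $\det(r_v)\f{o}_v=\f{a}_v$. From now on
$0\neq f\in S^n_{k,S}(\b{\Gamma})$ satisfies $f|T(\f{a})=\lambda(\f{a})f$ for all
such $\f{a}$. The double cosets are stable under inversion, so $T(\f{a})$ is
self-adjoint and $\lambda(\f{a})$ is real. They are also stable under $*$, so
$f^c$ is an eigenform with the same eigenvalues.

Let $\f{p}$ be a prime with place $v$ and uniformizer $\varpi$. As usual, the
local theory refers to the half-integral matrix $S_0$ obtained by dividing $S$ by
a generator of $(\f{bd}^{-1})_v$ (see also Remark \ref{noM}). Murase's condition
$M_\f{p}^+$ amounts to
\begin{equation}\label{Mp}
x\in F_v^l,\quad 2S_0x\in\f{o}_v^l,\quad \varpi S_0[x]\in\f{o}_v
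\quad\Longrightarrow\quad x\in\f{o}_v^l .
\end{equation}
Taking $x\in\varpi^{-1}\f{o}_v^l$, we see that the quadratic form $S_0$ has no
singular vector modulo $\f{p}$. So $S_0$ is regular: $\det(2S_0)$ is a unit for
even $l$, and twice a unit for odd $l$.

For even $l$ let $\psi_S$ be the character of $F(\sqrt{(-1)^{l/2}\det 2S})/F$.
Throughout, \emph{factors containing $\psi_S$ are omitted when $l$ is odd}. Let
$q=\mathrm{N}\f{p}$, let $\e_0$ be a character of $F_v$ of conductor $\f{o}_v$,
and let $q^{\nu(\kappa)}=[\f{o}_v^l+\kappa\f{o}_v^l:\f{o}_v^l]$. The Siegel series
of a regular matrix is known \cite[Theorem 13.6 and \S14]{Sh97}:
\begin{equation}\label{siegel}
b_v(x):=\sum_{\kappa\in\Sym_l(F_v)/\Sym_l(\f{o}_v)}\e_0(-\tr S_0\kappa)\,x^{\nu(\kappa)}
=\frac{(1-x)\prod_{i=1}^{[l/2]}(1-q^{2i}x^2)}{1-\psi_S(\f{p})q^{l/2}x}.
\end{equation}

Let $\chi$ be a Hecke character with $\chi_\a(x)=\sgn(x)^k$. A subscript on an
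$L$-function removes the Euler factors at the primes dividing it. The factors at
primes where $\chi$ ramifies are always removed, so we may enlarge $\f{c}$ and
assume that the conductor of $\chi$ divides it. Put
\begin{gather}
D(s,f,\chi)=\sum_{(\f{a},\f{c})=1}\lambda(\f{a})\chi(\f{a})\mathrm{N}\f{a}^{-s},
\notag\\
\f{L}_\f{m}(s)=L_\f{m}(2s-l/2,\chi\psi_S)\prod_{i=1}^nL_\f{m}(4s-2[l/2]-2i,\chi^2),
\notag\\
\b{\Lambda}(s,f,\chi)=\f{L}_\f{c}(s)\,D(2s,f,\chi).\label{Lambda}
\end{gather}
When $M_\f{p}^+$ holds for all $\f{p}\nmid\f{c}$, this is the function
$L(2s-n-l/2,f,\chi)L_\f{c}(2s-l/2,\chi\psi_S)$ of \cite[Theorems 3.1 and
3.3]{BM2}, written in terms of Hecke eigenvalues. The extra factor $G$ that
appears there is formed from the polynomial parts of the Siegel series of $S$
\cite[\S7]{BM1}, and these equal $1$ by \eqref{siegel}. We use only the
description \eqref{Lambda}, and no formula for the Euler factors of
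$L(s,f,\chi)$.

\subsection{The kernel}

Put $N=2n+l$ and write vectors of $F^{2N}$ as $(p_1,p_2,p';q_1,q_2,q')$, with
blocks of sizes $n,n,l$. For $j=1,2$ let $\iota_j\colon\b{G}\to\Sp_N$ be the
action on $(p_j,p';q_j,q')$. The two images commute, and
$\iota_1(\kappa)=\iota_2(\kappa)$. Let $V_j$ be the subspace with coordinates
$p_j,q_j,q'$. Then $V_1^\perp=V_2$ and $V_1\cap V_2=X$, and $\iota_2(\b{G})$ is
the pointwise stabilizer of $V_1$.

Let $P\subset\Sp_N$ be the Siegel parabolic subgroup. We identify a coset $Pg$
with the Lagrangian spanned by the rows of $(c_g\ d_g)$. Thus
\[
\delta=\sm{0&0&0&-1/2&-1/2&0\\ 1/2&-1/2&0&0&0&0\\ 0&0&0&0&0&-1\\
1&1&0&0&0&0\\ 0&0&0&1&-1&0\\ 0&0&1&0&0&0}\in\Sp_N(\Q)
\]
corresponds to $L_0=\{(p,p,p';q,-q,0)\}$.

\begin{lem}\label{orbit}
\textup{(a)} Over any field containing $F$, the group $\iota_2(\b{G})$ acts simply
transitively on the open set of Lagrangians $L$ with $L\cap V_2=0$. This set
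contains $L_0$.

\textup{(b)} For $\b{x}\in\b{G}$, the element $\iota_1(\b{x})\iota_2(\b{x}^*)$
preserves $L_0$ and has determinant $1$ on it.
\end{lem}

\begin{proof}
(a) Such an $L$ is a complement of $V_1$, and the symplectic form identifies it
with the dual of $V_1$. So any two of them are related by a unique isometry that
is the identity on $V_1$.

(b) If $\b{x}$ sends $(p,p';q,0)$ to $(\hat p,p';\hat q,\hat q')$, then $\b{x}^*$
sends $(p,p';-q,0)$ to $(\hat p,p';-\hat q,-\hat q')$, and the two contributions
to $q'$ cancel. The determinant is an algebraic character of $\b{G}$, hence
trivial.
\end{proof}

Put $\omega_v=\chi_v|\cdot|_v^{2s}$. By a section at $v$ we mean a function on
$\Sp_N(F_v)$ with $\phi(pg)=\omega_v(\det d_p)^{-1}\phi(g)$ for $p\in P(F_v)$. It
depends only on $(c_g\ d_g)$. For $v\in\h$ let $\theta$ generate $\f{b}_v$, and
write $(\theta^{-1}c_g\ \ d_g)=aM$ with $a\in\GL_N(F_v)$ and $M$ integral of rank
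$N$ modulo $\f{p}$. We use three sections, the first two only for $v\nmid\f{c}$:
\begin{itemize}
\item $\phi_v^\circ(g)=\omega_v(\det a)^{-1}$;
\item $\phi_v'(g)=\phi_v^\circ(g)$ if the $p'$-columns of $M$ have rank $l$ modulo
$\f{p}$, and $0$ otherwise;
\item for an integral ideal $\f{m}$ divisible by $\f{p}$,
$\phi_v^\f{m}(g)=\omega_v(\det d_g)^{-1}$ if $d_g$ is invertible and
$d_g^{-1}c_g\in M_N(\f{b}_v\f{m}_v)$, and $0$ otherwise.
\end{itemize}
The first is right invariant under $D_v$, and the second under the pointwise
stabilizer of $X$ in $D_v$.

Choose a finite set $\Sigma$ of primes not dividing $\f{c}$, non-empty if
$\f{c}=\f{o}$, such that $M_\f{p}^+$ holds at all $\f{p}\nmid\f{c}$ outside
$\Sigma$. Put $\f{m}=\f{c}^j\prod_{\f{p}\in\Sigma}\f{p}$ with $j\geq1$, and
\[
\phi_v(g)=\begin{cases}\phi_v^\circ(g),& v\nmid\f{m},\\
\phi_v'(g),&v\in\Sigma,\\ \phi_v^\f{m}(g\delta^{-1}),&v\mid\f{c},\end{cases}
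\qquad\qquad \varphi_v(\b{y})=\phi_v(\delta\iota_2(\b{y})).
\]
For $v\mid\f{c}$, Lemma \ref{orbit}(a) shows that the support of $\varphi_v$ is a
compact open neighbourhood of $1$ which shrinks to $1$ as $j$ grows. We fix $j$
so large that $\varphi_v=1$ on its support and that this support lies in the
closure of $\b{\Gamma}$.

For $Z\in\HH_N^\a$ with imaginary part $Y$, define
\begin{equation}\label{eis}
\begin{gathered}
\mathcal{E}(Z,s)=\f{N}(s)\sum_{\gamma\in P(F)\backslash\Sp_N(F)}\
\prod_{v\in\h}\phi_v(\gamma)\cdot\det(Y)^{s-k/2}\big|_k\gamma,\\
\f{N}(s)=L_\f{m}(2s,\chi)\prod_{i=1}^{[N/2]}L_\f{m}(4s-2i,\chi^2).
\end{gathered}
\end{equation}
The series converges absolutely for large $\Re s$. It continues meromorphically,
and away from its poles it has moderate growth, locally uniformly in $s$
\cite[IV.1]{MW}. For a real parameter $t>0$ take
\begin{equation}\label{Z}
Z=\sm{\tau_1&0&\T{w_1}\\0&\tau_2&\T{w_2}\\w_1&w_2&\tau'},\qquad
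\Im\tau'=t1_l+\eta(z_1)+\eta(z_2),
\end{equation}
and let $K_t(z_1,z_2;s)$ be the mean value of
$\mathcal{E}(Z,s)\e_\a(-\tr S\tau')$ as a periodic function of $\Re\tau'$. In
each variable, $K_t$ is invariant in weight $k$ and index $S$ under a fixed
congruence subgroup.

\subsection{Doubling method}

We write $\approx$ for equality up to a factor $c_1c_2^s$, where
$c_1\in\Qb^\times$ and $c_2\in\Q_{>0}$ do not depend on $s$, $t$, $f$ or the
variables in $\H$. We need Hua's integral \cite[\S2.3]{Hua}: over the complex
symmetric matrices $\zeta$ of size $n$ with $1-\zeta\bar\zeta>0$,
\begin{equation}\label{hua}
\int\det(1-\zeta\bar\zeta)^{x-n-1}d\zeta=\pi^{n(n+1)/2}h(x)\qquad(\Re x>n),
\end{equation}
where $h\in\Q(x)$ is finite and positive for real $x>n$. For $v\in\a$ put
$\alpha_v=s+k_v/2$, $\beta_v=s-k_v/2$ and
\[
W_v(t,s)=\frac1{\Gamma_l(\beta_v)}\int_{u>0}e^{-\tr u}
\det\Big(S_v+\frac{u}{4\pi t}\Big)^{\alpha_v-\frac{N+1}2}
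\det(u)^{\beta_v-\frac{l+1}2}du,
\]
where $u$ runs over the positive definite matrices in $\Sym_l(\R)$.

Let $\partial=(\frac{1+\delta_{ij}}2\,\partial/\partial u_{ij})$. By Cayley's
identity, $\det(\partial)$ lowers $\beta$ by one in
$\det(u)^{\beta-(l+1)/2}/\Gamma_l(\beta)$. Integrating by parts, we may therefore
replace $\beta_v$ by $\beta_v+m$ if we apply $\det(-\partial)^m$ to the product of
the first two factors of the integrand. This shows that $W_v$ is entire in $s$.
Since $\det(-\partial)e^{-\tr u}=e^{-\tr u}$, dominated convergence also gives
\begin{equation}\label{limit}
\lim_{t\to\infty}W_v(t,s)=\det(S_v)^{\alpha_v-(N+1)/2}\qquad\text{for every }s\in\C.
\end{equation}

\begin{thm}\label{doubling}
As meromorphic functions of $s$,
\[
\ip{K_t(z,\cdot\,;s)}{f}\approx
\prod_{v\in\a}\frac{\pi^{l\alpha_v}h(\alpha_v-l/2)W_v(t,s)}{\Gamma_l(\alpha_v)}
\cdot\f{L}_\f{m}(s)D(2s,f,\chi)\,f^c(z).
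\]
\end{thm}

\begin{proof}
The left side is meromorphic because $\ff$ decreases rapidly, so we may take
$\Re s$ large. All the sums and integrals below then converge absolutely.

\smallskip\noindent\emph{Unfolding.}
For $v\in\a$ define a section by
\[
\phi_v(g)=e^{2\pi t\tr S_v}\big(\det(Y)^{\beta_v}|_{k_v}g\big)(\diag[i1_{2n},it1_l]),
\]
and define $\varphi_v$ as before. Put $\phi=\prod_v\phi_v$ and
$\varphi=\prod_v\varphi_v$. The lift of $K_t$ to $[\b{G}]\times[\b{G}]$ is the
component of $\f{N}(s)\sum_\gamma\phi(\gamma\iota_1(\b{x})\iota_2(\b{y}))$ with
central character $\Psi$. By \eqref{volume}, the left side of the theorem lifts
to $C^{-1}\pi^{-dn(n+1)/2}\f{N}(s)I(\b{x})$, where
\[
I(\b{x})=\int_{[\b{G}]}\sum_\gamma\phi(\gamma\iota_1(\b{x})\iota_2(\b{y}))\,
\overline{\ff(\b{y})}\,d\b{y}.
\]
Split the sum into $\iota_2(\b{G}(F))$-orbits of Lagrangians $L$. If
$L\cap V_2\neq0$, the transvections along vectors of $L\cap V_2$ fix $L$ and $V_1$
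pointwise. They generate a commutative unipotent normal subgroup of the
stabilizer of $L$ in $\iota_2(\b{G})$, whose adelic points leave the term of $L$
unchanged. On unfolding the orbit and integrating over this subgroup first, we
get $0$ by Lemma \ref{cusp}. By Lemma \ref{orbit}, what remains is
\[
I(\b{x})=\int_{\b{G}(\A)}\phi(\delta\iota_1(\b{x})\iota_2(\b{y}))\,
\overline{\ff(\b{y})}\,d\b{y}
=\int_{\b{G}(\A)}\varphi(\b{y})\,\overline{\ff(\b{x}^*\b{y})}\,d\b{y}.
\]
It is enough to show that each $\varphi_v$ acts on $\bar\ff$ by a scalar, and to
find the scalars. For $v\mid\f{c}$ the scalar is the volume of the support of
$\varphi_v$, a positive rational number.

\smallskip\noindent\emph{Finite places not dividing $\f{c}$.}
Conjugating by $\diag[\theta1_N,1_N]$, we may assume $\f{b}_v=\f{o}_v$. This
changes $\varphi_v$ only by the factor $\omega_v(\theta)^{n+l}\approx1$, and now
$\Psi(\kappa)=\e_0(\tr S_0\kappa)$. Put $x=\chi(\f{p})q^{-2s}$.

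First consider $\varphi_v'(\b{y})=\phi_v'(\delta\iota_2(\b{y}))$, which is
$\b{D}_v$-bi-invariant by Lemma \ref{orbit}(b). If $\varphi_v'(\b{y})\neq0$, then
$L_0\iota_2(\b{y})$ contains the rows of an integral matrix with $p'=1_l$. Hence
$\b{y}$ carries some integral matrix $(p,1_l;q,0)$ to an integral matrix. Modulo
$X$, both matrices are $H(\f{o}_v)$-translates of $(0,1_l;0,0)$, and the
stabilizer of the latter modulo $X$ is $\Sym_l\times\Sp_n$. By the Cartan
decomposition of $\Sp_n(F_v)$, it follows that
$\b{y}\in\b{D}_v\kappa\,\mm(r)\b{D}_v$ with $r$ integral and diagonal. The lower
half of $\delta\iota_2(\kappa\,\mm(r))$ is
\[
\sm{1&r&0&0&0&0\\0&0&0&1&-r^{-1}&0\\0&0&1&0&0&\kappa},
\]
so $\varphi_v'(\kappa\,\mm(r))$ is $\omega_v(\det r)$ if $\kappa$ is integral and
$0$ otherwise. Thus $\varphi_v'$ acts as $\sum_mx^mT(\f{p}^m)$, that is, by the
scalar $\sum_m\lambda(\f{p}^m)x^m$. This settles the places in $\Sigma$.

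For $v\nmid\f{m}$ we claim that
\begin{equation}\label{compare}
\int_{\Sym_l(F_v)}\varphi_v(\kappa\b{y})\overline{\Psi(\kappa)}\,d\kappa
=b_v(x)\int_{\Sym_l(F_v)}\varphi_v'(\kappa\b{y})\overline{\Psi(\kappa)}\,d\kappa,
\end{equation}
so that $\varphi_v$ acts by $b_v(x)\sum_m\lambda(\f{p}^m)x^m$. The Lagrangian
$L_0\iota_2(\b{y})$ meets $X$ trivially, and $\Sp_{2n}(\f{o}_v)$ is transitive on
the Lagrangians of $X^\perp/X$. Up to $\GL_N(F_v)$ on the left,
$\Sp_{2n}(\f{o}_v)$ on the right and a shift of $\kappa$, the lower half of
$\delta\iota_2(\kappa\b{y})$ is therefore
\[
M(\lambda,\kappa)=\begin{pmatrix}0&0&1_{2n}&-\T{\lambda}\\
\lambda&1_l&0&\kappa\end{pmatrix},\qquad\lambda\in M_{l,2n}(F_v).
\]
Right multiplication by $\nn\sm{b&\T{\mu}\\\mu&0}$, followed by a unipotent row
operation, adds $\lambda b\T{\lambda}+\lambda\T{\mu}+\mu\T{\lambda}$ to $\kappa$.
Letting $b$ and $\mu$ be integral, we see that both sides of \eqref{compare}
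vanish unless $S_0[u]$ and $2S_0u$ are integral for each column $u$ of $\lambda$.
In that case $\lambda$ is integral by \eqref{Mp}, and right multiplication by
$\mm\sm{1&0\\-\lambda&1}$ reduces us to $\lambda=0$. At $M(0,\kappa)$ the section
$\phi_v^\circ$ equals $x^{\nu(\kappa)}$, while $\phi_v'$ is the characteristic
function of $\Sym_l(\f{o}_v)$. This proves \eqref{compare}.

By \eqref{siegel} we have $\f{N}(s)\prod_{v\nmid\f{m}}b_v=\f{L}_\f{m}(s)$. So the
finite places and $\f{N}(s)$ together contribute $\f{L}_\f{m}(s)D(2s,f,\chi)$, up
to $\approx$.

\smallskip\noindent\emph{Real places.}
We drop the index $v$. In its $v$-component, $\b{y}\mapsto\ff(\b{x}^*\b{y})$ is the
lift of a holomorphic function $g(z)$. For $Z$ as in \eqref{Z}, with $z_1=z_0$ and
$z_2=z=(\tau,w)$, we have
\[
\det Y=t^l\det y,\qquad
\det(c_\delta Z+d_\delta)=\pm\det(\tau+i)\det\big(\tau'-w(\tau+i)^{-1}\T{w}\big).
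\]
Put
\begin{gather*}
B(z)=\det(\tau+i)^{-k}e\big(-\tr Sw(\tau+i)^{-1}\T{w}\big),\qquad
\rho=\det(y)|\det(\tau+i)|^{-2},\\
Q=\eta(z)-\Im\big(w(\tau+i)^{-1}\T{w}\big),
\end{gather*}
so that $|B|^2\Delta=\rho^ke^{-4\pi\tr SQ}$. Integration over the centre turns the
local integral into
\begin{equation}\label{arch}
\pm\int\overline{(g/B)(z)}\,\rho^{\alpha}\,t^{l\beta}\,\Xi(t1_l+Q)\,
e^{-4\pi\tr SQ}\,dz .
\end{equation}
Here, for positive definite $R$, we use the classical Fourier transform
\cite[\S1]{Sh82}
\begin{align*}
\Xi(R)&:=\int_{\Im\tau'=R}\det(\tau')^{-k}|\det\tau'|^{-2\beta}e(-\tr S\tau')\,
d\Re\tau'\\
&\approx\frac{\pi^{l(\alpha+\beta)}}{\Gamma_l(\alpha)\Gamma_l(\beta)}
\int_{u>0}e^{-4\pi\tr Ru}\det(S+u)^{\alpha-\frac{l+1}2}
\det(u)^{\beta-\frac{l+1}2}du .
\end{align*}

Pass to the coordinates $\zeta=(\tau-i)(\tau+i)^{-1}$ and $\nu=\mu-i\lambda$, where
$w=\lambda\tau+\mu$. Then $\rho\approx\det(1-\zeta\bar\zeta)$ and
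$dz\approx\det(1-\zeta\bar\zeta)^{-n-1}d\zeta\,d\nu$. From
$w=\lambda(\tau+i)+\nu$ and $2i(\tau+i)^{-1}=1-\zeta$ we obtain
\[
2Q=\Re(\nu\T{\bar\nu}-\nu\zeta\T{\nu}),\qquad
w':=2iw(\tau+i)^{-1}=\bar\nu-\nu\zeta .
\]
For $|\epsilon|=1$, the rotation
$(\zeta,\nu)\mapsto(\epsilon^2\zeta,\epsilon^{-1}\nu)$ preserves $\rho$, $Q$ and
$dz$, and it sends the holomorphic coordinates $(\zeta,w')$ to
$(\epsilon^2\zeta,\epsilon w')$. By the mean value property we may replace $g/B$
in \eqref{arch} by $(g/B)(z_0)\approx g(z_0)$.

Now insert the formula for $\Xi$. The integral over $\nu$ is Gaussian.
Diagonalizing $S+u$ by an orthogonal matrix and $\zeta$ by a unitary congruence
gives
\[
\int e^{-4\pi\tr(S+u)Q}\,d\nu=\det(2(S+u))^{-n}\det(1-\zeta\bar\zeta)^{-l/2}.
\]
The integrals over $\zeta$ and $u$ then separate. The first is \eqref{hua} at
$x=\alpha-l/2$, and in the second we replace $u$ by $u/4\pi t$. Thus \eqref{arch}
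is
\[
\approx\pi^{n(n+1)/2}\,\frac{\pi^{l\alpha}h(\alpha-l/2)W(t,s)}{\Gamma_l(\alpha)}\,
\overline{g(z_0)} .
\]
The theorem follows on multiplying the local scalars, since
$\overline{\ff(\b{x}^*)}$ is the lift of $f^c$.
\end{proof}

\section{Arithmetic properties of the kernel}

A nearly holomorphic Siegel modular form of degree $N$ has an expansion
\begin{equation}\label{nh}
\sum_{T\geq0}p_T\big((\pi Y)^{-1}\big)\,\e_\a(\tr TZ),
\end{equation}
where $T$ runs through a lattice in $\Sym_N(F)$ and the $p_T$ are polynomials of
bounded degree. Let $\mathcal{N}_k(\Qb)$ be the space of such forms, of weight $k$
and any level, for which all $p_T$ have algebraic coefficients. We use two
general facts from \cite[\S14]{Sh00}: $\mathcal{N}_k(\Qb)$ is stable under
$\Sp_N(F)$; and, in any degree, the nearly holomorphic forms of given weight,
level and bound on $\deg p_T$ form a space of finite dimension.

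Let $E(Z,s)$ be the series \eqref{eis} with $\phi_v$ replaced by $\phi_v^\f{m}$ at
every $v\mid\f{m}$. This is Shimura's normalized Eisenstein series of level
$\f{m}$. Recall that $\f{m}\neq\f{o}$.

\begin{thm}[{Shimura \cite[Theorems 17.9 and 17.12]{Sh00}}]\label{shimura}
Let $\sigma\in\Z$ satisfy, for all $v\in\a$,
\begin{enumerate}
\item[(i)] $N+1-k_v\leq\sigma\leq k_v$,
\item[(ii)] $|\sigma-\frac{N+1}2|+\frac{N+1}2-k_v\in2\Z$,
\end{enumerate}
and exclude the case
\begin{enumerate}
\item[(a)] $\sigma=N/2+1$, $F=\Q$ and $\chi^2=1$.
\end{enumerate}
Then $E(Z,s)$ is holomorphic at $s=\sigma/2$, and
$E(\cdot,\sigma/2)\in\pi^{a_\sigma}\mathcal{N}_k(\Qb)$, where
\[
a_\sigma=\frac N2\sum_{v\in\a}(k_v+\sigma)-de',\qquad
e'=\begin{cases}[(N+1)^2/4]-\sigma&\text{if $N$ is even and }\sigma>N/2,\\
[N^2/4]&\text{otherwise.}\end{cases}
\]
\end{thm}

Suppose that a function on $\H$ has an expansion
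$\sum_{T,r}p_{T,r}((\pi y)^{-1})\e_\a(\tr(T\tau+\T{r}w))$ with polynomials
$p_{T,r}$ of bounded degree. The $p_{T,r}$ are then unique, and we call their
coefficients the \emph{coefficients} of the function. The same applies to
functions on $\H\times\H$.

\begin{prop}\label{kernel}
Let $\sigma$ be as in Theorem \ref{shimura}. Then $K_t(z_1,z_2;s)$ is holomorphic
at $s=\sigma/2$, and $\pi^{-a_\sigma}K_t(z_1,z_2;\sigma/2)$ is a polynomial in
$1/t$ of bounded degree. Its constant term $K(z_1,z_2)$ has the following
properties:
\begin{enumerate}
\item $K$ has algebraic coefficients;
\item $K(z_2,z_1)=\pm K(z_1,z_2)$, with a fixed sign;
\item the functions $K(z,\cdot)$, $z\in\H$, span a space $V$ of finite dimension.
\end{enumerate}
\end{prop}

\begin{proof}
Each $\phi_v$ with $v\mid\f{m}$ is a finite sum of right translates of
$\phi_v^\f{m}$. For $v\mid\f{c}$ this is the definition. For $v\in\Sigma$, the
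section $\phi_v^\f{m}$ is $\phi_v^\circ$ cut off to one Lagrangian modulo $\f{p}$,
the section $\phi_v'$ is $\phi_v^\circ$ cut off to a set of them, and $D_v$
permutes the Lagrangians modulo $\f{p}$ transitively. By strong approximation,
$\mathcal{E}$ is a finite sum of series $E|_k\gamma$ with $\gamma\in\Sp_N(F)$
independent of $s$. So $\mathcal{E}$ is holomorphic at $\sigma/2$, and
$\pi^{-a_\sigma}\mathcal{E}(Z,\sigma/2)$ has an expansion \eqref{nh} with
algebraic $p_T$.

(1) Passing to $K_t$ keeps the $T$ with lower right block $S$. For $Z$ as in
\eqref{Z}, block inversion gives
\[
Y^{-1}=\diag[y_1^{-1},y_2^{-1},0]+t^{-1}\T{U}U,\qquad
U=(-\lambda_1\ \ {-\lambda_2}\ \ 1_l),
\]
where $w_j=\lambda_j\tau_j+\mu_j$. So we obtain a polynomial in $1/t$, and its
constant term arises by substituting $\diag[y_1^{-1},y_2^{-1},0]$ for $Y^{-1}$.
Only finitely many $T\geq0$ in the lattice have given diagonal blocks. Each
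coefficient of $K$ is therefore a finite sum of algebraic numbers.

(2) Let $\varsigma\in\Sp_N(\Z)$ exchange the indices $1$ and $2$. It lies in every
$D_v$ and fixes $X$ pointwise. The rows of $\delta$ are eigenvectors of
$\varsigma$, so $\delta\varsigma\delta^{-1}$ is diagonal with entries $\pm1$.
Hence right translation by $\varsigma$ fixes $\phi_v$ for finite $v\nmid\f{c}$,
and multiplies it by a sign for $v\mid\f{c}$. Thus
$\mathcal{E}|_k\varsigma=\pm\mathcal{E}$, which gives (2).

(3) We specialize to torsion points, as in \cite{Sh78}. All $g\in V$ are
holomorphic in $w$ and invariant under one congruence subgroup. By invariance
under its Heisenberg part, $g(\tau,\cdot)$ lies in the span of finitely many theta
series $\vartheta_1(\tau,\cdot),\dots,\vartheta_m(\tau,\cdot)$, which are
holomorphic on $\H$ and linearly independent for each $\tau$. For fixed $\tau$, the
points $\lambda\tau+\mu$ with $\lambda,\mu\in M_{l,n}(F)$ are dense. So there are
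$m$ pairs $(\lambda_j,\mu_j)$ over $F$ with
$\det(\vartheta_i(\tau,\lambda_j\tau+\mu_j))\neq0$ at one $\tau$, and hence on a
dense set of $\tau$. Then $g$ is determined by the $m$ functions
$(g|(\lambda_j,\mu_j,0))(\tau,0)$. These are nearly holomorphic Siegel modular
forms of weight $k$, whose level and degree in $y^{-1}$ are bounded independently
of $g$. The condition at the cusps holds because each
$\mathcal{E}|_k\iota_2(\b{\gamma})$, $\b{\gamma}\in\b{G}(F)$, has an expansion
\eqref{nh} at $s=\sigma/2$. This proves (3).
\end{proof}

We can now state the main theorem. Its proof is given in the next section.

\begin{thm}\label{main}
Suppose that $S$ satisfies $M_\f{p}^+$ for all $\f{p}\nmid\f{c}$. Let
$0\neq f\in S^n_{k,S}(\b{\Gamma},\Qb)$ be an eigenform of the $T(\f{a})$, and let
$\chi$ be a Hecke character with $\chi_\a(x)=\sgn(x)^k$. Let $\sigma\in\Z$ satisfy,
for all $v\in\a$,
\begin{enumerate}
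\item[(i)] $2n+l+1-k_v\leq\sigma\leq k_v$,
\item[(ii)] $|\sigma-\frac{2n+l+1}2|+\frac{2n+l+1}2-k_v\in2\Z$,
\end{enumerate}
and suppose that none of the following holds:
\begin{enumerate}
\item[(a)] $\sigma=n+1+l/2$, $F=\Q$ and $\chi^2=1$;
\item[(b)] $\sigma=l/2$, $\f{c}=\f{o}$ and $\chi\psi_S=1$;
\item[(c)] $0<\sigma-l/2\leq n$, $\f{c}=\f{o}$ and $\chi^2=1$.
\end{enumerate}
Then $\b{\Lambda}(s,f,\chi)$ is holomorphic at $s=\sigma/2$ and
\[
\frac{\b{\Lambda}(\sigma/2,f,\chi)}{\pi^{e_\sigma}\ip{f}{f}}\in\Qb,
\]
where
\[
e_\sigma=n\sum_{v\in\a}(k_v-l+\sigma)-de,\qquad
e=\begin{cases}n^2+n-\sigma+l/2&\text{if $l$ is even and }\sigma>n+l/2,\\
n^2&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{rem}
Theorem 7.1 of \cite{BM2} is a special case. So is Theorem 4.6, which in addition
assumes Property A, $k_v>2n+l+1$, $(n,F)\neq(1,\Q)$, an inequality (iii) needed
for holomorphic projection, and conditions involving the class group of $F$. In
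that theorem the first formula for $e$ is stated for $\sigma\geq2n+l/2$. This
makes no difference under its hypotheses. Indeed, if $l$ is even and
$n+l/2<\sigma<2n+l/2$, then $n\geq2$ and (iii) reads $k_v-l/2>n(1+k_v-\sigma)$,
which forces $k_v-l/2<2n$.
\end{rem}

\section{Symmetric kernels and algebraicity of special $L$-values}

The next lemma takes the place of the projections and of the theorems on ratios
of Petersson products.

\begin{lem}\label{key}
Let $K$ have properties \textup{(1)--(3)} of Proposition \ref{kernel}, and let
$f\neq0$ be a cusp form with algebraic coefficients. Suppose that for some
$\xi\in\C$ and all $z\in\H$,
\begin{equation}\label{two}
\ip{K(z,\cdot)}{f}=\xi f^c(z),\qquad\ip{K(z,\cdot)}{f^c}=\xi f(z).
\end{equation}
Then $\xi/\ip{f}{f}\in\Qb$.
\end{lem}

\begin{proof}
We may assume $\xi\neq0$. Write $K(z_1,z_2)=\sum_ig_i(z_1)h_i(z_2)$, where the
$h_i$ are a basis of $V$. By (2), the $g_i$ are also a basis of $V$. Let $c_j$ run
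through the coefficient functionals, and put $K_j=\sum_ic_j(g_i)h_i$. The $K_j$
span $V$, because the $c_j$ separate the elements of $V$. They have algebraic
coefficients by (1).

The second identity in \eqref{two} says that $\xi f=\sum_i\ip{h_i}{f^c}g_i$. Hence
$f\in V$, and $f=\sum_ja_jK_j$ for finitely many $a_j\in\C$. On comparing
coefficients this becomes a linear system over $\Qb$, so we may take $a_j\in\Qb$.
Applying $c_j$ to the first identity gives $\ip{K_j}{f}=\xi c_j(f^c)$. Therefore
\[
0\neq\ip{f}{f}=\sum_ja_j\ip{K_j}{f}=\xi\sum_ja_jc_j(f^c)\in\xi\,\Qb.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first choose $\Sigma$. If $\f{c}\neq\f{o}$, take $\Sigma=\emptyset$, so that
$\f{L}_\f{m}=\f{L}_\f{c}$. If $\f{c}=\f{o}$, take $\Sigma=\{\f{p}\}$, so that
$\f{L}_\f{c}/\f{L}_\f{m}$ is the Euler factor of $\f{L}_\f{c}$ at $\f{p}$. This
factor has a pole at $s=\sigma/2$ only if
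\begin{equation}\label{poles}
\sigma=l/2\text{ and }\chi\psi_S(\f{p})=1,\qquad\text{or}\qquad
0<\sigma-l/2\leq n\text{ and }\chi^2(\f{p})=1.
\end{equation}
Since (b) and (c) are excluded, some $\f{p}$ avoids this. In both cases
$\f{L}_\f{c}/\f{L}_\f{m}$ then has a non-zero algebraic value at $\sigma/2$.

Now put $s=\sigma/2$ in Theorem \ref{doubling}. By (i),
$\alpha_v=(k_v+\sigma)/2\geq(N+1)/2$. So $\Gamma_l(\alpha_v)$ is finite and
$h(\alpha_v-l/2)\in\Q_{>0}$. By \eqref{limit}, $W_v(t,\sigma/2)$ has a non-zero
algebraic limit as $t\to\infty$. The left side of the doubling identity is
holomorphic at $\sigma/2$. Taking $t$ large, we conclude that
$\b{\Lambda}(s,f,\chi)$ is holomorphic there too.

Each coefficient of the polynomial in Proposition \ref{kernel} is a finite linear
combination of its values, so we may pair it with $f$ term by term. Letting
$t\to\infty$, we obtain the first identity in \eqref{two}, with
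\[
\xi\sim\pi^{-a_\sigma}\prod_{v\in\a}\frac{\pi^{l\alpha_v}}{\Gamma_l(\alpha_v)}
\cdot\b{\Lambda}(\sigma/2,f,\chi).
\]
The same argument for $f^c$, which has the same eigenvalues, gives the second
identity. By Lemma \ref{key}, $\xi/\ip{f}{f}\in\Qb$.

It remains to count powers of $\pi$. We have $2\alpha_v\in\Z$, and (ii) gives
$\alpha_v\in\Z$ when $l$ is odd. So exactly $[l/2]$ of the numbers $\alpha_v-j/2$,
$0\leq j<l$, are not integers, and $\Gamma_l(\alpha_v)\sim\pi^{[l^2/4]}$. In both
cases of the definition of $e'$ we have $e'-[l^2/4]=nl+e$. Hence
\[
a_\sigma-l\sum_{v\in\a}\alpha_v+d[l^2/4]=n\sum_{v\in\a}(k_v+\sigma)-d(nl+e)=e_\sigma,
\]
and $\xi\sim\pi^{-e_\sigma}\b{\Lambda}(\sigma/2,f,\chi)$.
\end{proof}

\begin{rem}\label{noM}
If $\sigma$ lies outside the interval $[l/2,\,n+l/2]$, then \eqref{poles} never
occurs, and we may put into $\Sigma$ all the primes $\f{p}\nmid\f{c}$ at which
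$M_\f{p}^+$ fails. For such $\sigma$, Theorem \ref{main} holds for the function
\eqref{Lambda} without the hypothesis $M_\f{p}^+$.
\end{rem}

\end{document}
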